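# On rigidity and flexibility of convex surfaces of circle type

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed convex set in hyperbolic 3-space is of circle type if the complement of its ideal boundary is a circle domain. We show that, whenever this domain is conformally rigid, the set is determined among all convex sets of circle type by the path metric of its boundary.

We also construct two totally disconnected compact sets which are not Möbius equivalent and whose convex hulls have isometric boundaries. So the conjectured uniqueness in the Weyl problem of Luo and Wu fails in general, but it holds wherever uniqueness holds in Koebe's problem.

## 1. Introduction

Many theorems on conformal maps have counterparts for circle patterns, and hence for convex surfaces in hyperbolic space $\mathbb H^3$. For surfaces, intrinsic isometries take the place of conformal maps. This article is about the counterpart of the rigidity of circle domains.

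Let $S$ be the sphere at infinity. A *circle domain* is a domain $\Omega\subset S$ all of whose complementary components are points or closed round discs. It is *conformally rigid* if every conformal map of $\Omega$ onto a circle domain is Möbius.

Let $K\subsetneq\mathbb H^3$ be a closed convex set of dimension at least two, with ideal boundary $X\subset S$. We say that $K$ and $X$ are of *circle type* if $\Omega=S\setminus X$ is a circle domain. The *surface* $\Sigma$ of $K$ is $\partial K$ with its path metric. If $K$ is two-dimensional, $\Sigma$ is the double of $K$ along its relative boundary. No smoothness is assumed. Objects belonging to a second set $K'$ carry a prime.

If $K$ is the convex hull of $X$, then $\Sigma$ is a complete hyperbolic surface. The following conjecture goes back to Luo and Wu [LW]. We take its formulation from [Zh, Conjecture 2].

> Every complete hyperbolic surface of genus zero is isometric to the surface of the convex hull of a set $X$ of circle type, and $X$ is unique up to Möbius transformations.

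Luo and Wu related existence to Koebe's conjecture and proved it for surfaces with countably many ends. Our question is uniqueness.

Rigidity is due to Pogorelov [Po] for compact convex bodies and to Rivin [Ri] for ideal polyhedra. Luo, Luo and Rao [LLR] proved it for ideal boundaries of length zero. Zhao [Zh] obtained further rigidity theorems, with applications to surfaces with countably many ends; see also [LLRZ]. As far as we know, the point components of $X$ have length zero in all earlier results, and we claim no priority for countably many ends. We show that every rigidity theorem for circle domains carries over to convex surfaces.

**Theorem 1.1** (Rigidity of convex surfaces of circle type). *Let $K$ and $K'$ be of circle type and let $f:\Sigma\to\Sigma'$ be an isometry. Assume that $\Omega$ is conformally rigid. Then $f$ is induced by an isometry of $\mathbb H^3$ which maps $K$ onto $K'$.*

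The proof is given in Section 4. It does not use Pogorelov's theorem, which is the case $X=\emptyset$.

A circle domain is conformally rigid if its boundary has $\sigma$-finite length [HS94] or if it is a Hölder domain [NY]. By the recent preprint [OA], it suffices that the boundary is conformally removable.

**Corollary 1.2.** *The conclusion of Theorem 1.1 holds if $\partial\Omega$ has $\sigma$-finite length, if $\Omega$ is a Hölder domain, or, using [OA], if $\partial\Omega$ is conformally removable.*

Our second result shows that some hypothesis is needed. It disproves the uniqueness part of the conjecture.

**Theorem 1.3** (Flexibility of convex hulls). *There are totally disconnected compact sets $X,X'\subset S$ whose convex hulls are not congruent but have isometric surfaces.*

The construction is given in Section 6. We do not decide whether every non-rigid circle domain has a non-rigid convex hull.

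Parts of our argument resemble Bücking's treatment of circle patterns [Bü], which builds on [He]. There, two realizations of the same data are compared by a piecewise linear quasiconformal map. The behaviour near infinity is controlled by placing disjoint discs in the cells, so that sums of squared diameters are bounded by an area. We use the area estimate in Lemmas 4.2 and 5.1. Our surfaces have no common combinatorics, so we construct one in the Appendix.

Our main tool is the count of fixed points in Section 3. This count is a three-dimensional version of the method of He and Schramm [HS93], who play three prescribed fixed points against a bound of two.

## 2. Some properties of convex surfaces

We regard $\mathbb H^3\cup S$ as the closed unit ball of $\mathbb R^3$, in the Poincaré or the Klein model. Let $\overline K=K\cup X$. The set $\widehat\Sigma=\Sigma\cup X$ is the boundary, respectively the double, of $\overline K$. So it is a topological sphere, and the closure of $\Sigma$ in it is $\Sigma\cup\partial\Omega$. A point of $\widehat\Sigma$ and its position in the ball are denoted by the same letter.

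The nearest point projection $\pi$ onto $K$ extends continuously to the closed ball and fixes $\overline K$. For $z\in\Omega$, the point $\pi(z)\in\Sigma$ is the origin of the unique outer normal ray ending at $z$; see [EM]. If $K$ is two-dimensional, we record the side from which a point is projected. So off $K$ the map $\pi$ takes values in $\widehat\Sigma$.

The following properties are known, compare [EM, LW].

**Lemma 2.1.**

1. *If a path stays at distance at least $t>0$ from $K$, then $\pi$ multiplies its hyperbolic length by at most $1/\cosh t$.*
2. *In the Poincaré model, $\pi$ is $2$-Lipschitz for the Euclidean metric.*
3. *The map $\pi:\Omega\to\Sigma$ is proper and onto, and its fibres are points, arcs or closed topological discs. In particular, preimages of connected sets are connected.*
4. *In the Poincaré model, if $0\in K$, then $|z-\pi(z)|\le C(1-|\pi(z)|)$ for $z\in S$, with an absolute constant $C$.*

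*Proof.* (1) Suppose that the ends of a subpath project to different points $x_1,x_2$ of $K$. Let $\ell$ be the geodesic through them. The subpath crosses the slab between the planes orthogonal to $\ell$ at $x_1$ and $x_2$. Inside the slab its distance from $\ell$ is at least $t$, because $[x_1,x_2]\subset K$. Hence its length is at least $d(x_1,x_2)\cosh t$.

(2) At a point $y$ at distance $t>0$ from $K$, the local Euclidean Lipschitz constant is at most
$$\frac{1-|\pi(y)|^2}{(1-|y|^2)\cosh t}\le\frac{e^t}{\cosh t}\le 2 .$$
On $K$ the map is the identity.

(3) The fibre over $x$ is homeomorphic to the set of outer unit normals at $x$, which is the spherical section of a convex cone. Properness follows from $\pi^{-1}(X)=X$.

(4) The angle at $x=\pi(z)$ between the directions to $0$ and to $z$ is not acute. So $z$ lies beyond the plane through $x$ orthogonal to $[0,x]$. This half-space has Euclidean diameter at most $C(1-|x|)$. ∎

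Next we parametrize the exterior of $\overline K$ in the Klein model. Choose $o$ in the relative interior of $K$. If $\dim K=3$, put $\nu(x)=x-o$ for $x\in\widehat\Sigma$. If $\dim K=2$, put
$$\nu(x)=x-o\pm(1-\|x-o\|)\,n .$$
Here $\|\cdot\|$ is the gauge of $\overline K-o$, and $\pm n$ is the Euclidean unit normal on the side of $x$. Set
$$Y(x,t)=x+t\nu(x),\qquad t\ge0 .$$
For $t>0$ the surfaces $Y(\widehat\Sigma,t)$ bound strictly nested convex bodies, namely dilates of $\overline K$ or double cones. Hence $Y$ maps $\widehat\Sigma\times(0,\infty)$ homeomorphically onto $\mathbb R^3\setminus\overline K$.

We orient $\widehat\Sigma$ so that this homeomorphism preserves orientation. Then $\nu/|\nu|:\widehat\Sigma\to S$ has degree one. Note also that
$$|Y(x,t)|>1\qquad\text{for }x\in X,\ t>0. \tag{1}$$

Finally we recall two results on circles. In this article quasiconformal maps may reverse orientation.

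**Theorem 2.2** (Younsi [Yo]). *Let $\Omega$ be a conformally rigid circle domain. Then $\partial\Omega$ has area zero, and every quasiconformal map of $\Omega$ onto a circle domain extends to a quasiconformal homeomorphism of $S$.*

**Lemma 2.3** (Circle Index Lemma [HS93]). *Let $h$ be an orientation-preserving homeomorphism without fixed points between two counterclockwise circles in $\mathbb C$. Then the curve $z\mapsto z-h(z)$ has non-negative winding number about $0$.*

## 3. A fixed point principle for pairs of convex surfaces

Let $K,K'$ be of circle type and let $f:\Sigma\to\Sigma'$ be an orientation-preserving isometry. Denote by $G$ the group of orientation-preserving isometries of $\mathbb H^3$.

**Definition 3.1.** An *outer fixed point* of $g\in G$ is a solution of one of the equations
$$y=g f\pi(y),\quad y\in\mathbb H^3\setminus K,\qquad\text{or}\qquad y'=g^{-1}f^{-1}\pi'(y'),\quad y'\in\mathbb H^3\setminus K' .$$
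The two kinds are counted separately. The *foot* of the solution is the point $\pi(y)$, respectively $f^{-1}\pi'(y')$, of $\Sigma$.

**Lemma 3.2.** *An outer fixed point of $g$ is isolated and has fixed point index $+1$. Every $\tilde g$ sufficiently close to $g$ has an outer fixed point of the same kind, with a foot as close as we wish to the given one.*

*Proof.* By symmetry, consider the first kind. Let $N$ be a small closed ball about $y$ which is disjoint from $K$. Since $f$ preserves lengths of paths, Lemma 2.1(1) shows that $gf\pi$ is a strict contraction on $N$. Thus it maps $N$ into its interior and has exactly one fixed point there, of index $+1$. The same holds for $\tilde gf\pi$. ∎

**Lemma 3.3** (Fixed Point Principle). *Assume that $f$ extends to a homeomorphism $f:\widehat\Sigma\to\widehat\Sigma'$. Let $g\in G$ satisfy $gf(x)\ne x$ for all $x\in\Sigma\cup\partial\Omega$. Then $g$ has at most two outer fixed points.*

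*Proof.* Replacing $K'$ by $gK'$ and $f$ by $gf$, we may assume that $g$ is the identity. Each disc component $D$ of $X$ is mapped onto a disc component $f(D)$ of $X'$, with orientation preserved.

Suppose first that $D\cup f(D)=S$ for some $D$. Then the half-spaces over these two discs cover $\mathbb H^3$. So every point outside $K$ is interior to $K'$, and conversely. There are then no outer fixed points. We exclude this case from now on.

We use the Klein model and extend $\pi$ to $\mathbb R^3$ by $\pi(y)=\pi(y/|y|)$ for $|y|>1$, and likewise $\pi'$. Define $\Psi:\widehat\Sigma\times\mathbb R\to\mathbb R^3$ by
$$
\Psi(x,t)=\begin{cases}
y-f\pi(y), & t>0,\quad y=Y(x,t),\\
x-f(x), & t=0,\\
f^{-1}\pi'(y')-y', & t<0,\quad y'=Y'(f(x),-t).
\end{cases}
$$
This map is continuous. We count its zeros with their local degrees.

*The total degree.* For $T\to\infty$ we have
$$\Psi(x,T)=T\nu(x)+O(1),\qquad \Psi(x,-T)=-T\nu'(f(x))+O(1).$$
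After normalization to maps into $S$, these have degrees $1$ and $-1$. So for large $T$ the degree of $\Psi$ on $\widehat\Sigma\times[-T,T]$ with respect to $0$ is $2$.

*Zeros with $t\neq0$.* Let $t>0$ and $y=f\pi(y)$. Then $|y|\le1$ and $y\notin\overline K$. If $|y|=1$, then $y\in\Omega$, so $f\pi(y)$ lies in the open ball, which is impossible. Hence these zeros are exactly the outer fixed points of the first kind. Each has local degree $+1$ by Lemma 3.2.

Likewise the zeros with $t<0$ are the outer fixed points of the second kind. Here $(x,t)\mapsto y'$ reverses orientation, and $\Psi=-(y'-f^{-1}\pi'(y'))$. As $-\mathrm{id}$ reverses the orientation of $\mathbb R^3$, the local degree is again $+1$.

*Zeros with $t=0$.* By assumption they lie in the interiors of disc components of $X$. By compactness only finitely many discs $D$ occur. By (1), $\Psi$ has no zero on $D\times[-1,1]$ with $t\ne0$. We claim that its degree on this set is non-negative.

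Write $t^\pm=\max(\pm t,0)$. First replace $t$ by $st$ in the arguments of $\pi$ and $\pi'$, and let $s$ go from $1$ to $0$. Then move $o$ and $o'$ to the origin. These homotopies do not change the map for $t=0$. They create no zeros with $t\ne0$, since exactly one of the two terms stays outside the closed ball. We arrive at the map
$$(x,t)\mapsto(1+t^+)\,x-(1+t^-)\,f(x).$$

Choose $q\in S\setminus(D\cup f(D))$ and an orientation-preserving stereographic projection $\zeta$ from $q$. Then $Z(y)=(\zeta(y/|y|),\log|y|)$ is an orientation-preserving diffeomorphism from $U=\mathbb R^3\setminus[0,\infty)q$ onto $\mathbb C\times\mathbb R$.

The space of pairs of distinct points $a,b\in U$ has the homotopy type of a 2-sphere. On it the maps $a-b$ and $Z(a)-Z(b)$ have the same degree, so they are homotopic as maps into $\mathbb R^3\setminus\{0\}$. Hence the degree in question is that of
$$(x,t)\mapsto\Big(\zeta(x)-\zeta(f(x)),\ \log\frac{1+t^+}{1+t^-}\Big).$$
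This is the winding number of $\zeta-\zeta\circ f$ along $\partial D$, which is non-negative by Lemma 2.3.

All contributions are non-negative, their sum is $2$, and each outer fixed point contributes $1$. ∎

## 4. Rigidity of convex surfaces of circle type

Let $K$, $K'$ and $f$ be as in Theorem 1.1. After reflecting $K'$ if necessary, $f$ preserves orientation. The proof of the next lemma is postponed to Section 5.

**Lemma 4.1.** *There is a quasiconformal homeomorphism $H$ of $S$ with $H(X)=X'$ such that $f$ and $H|_X$ together form a homeomorphism $\widehat\Sigma\to\widehat\Sigma'$.*

An area estimate now removes the remaining assumption of Lemma 3.3.

**Lemma 4.2.** *Every $g\in G$ has at most two outer fixed points.*

*Proof.* By Lemma 3.2, the set of $g$ with at least three outer fixed points is open. So it suffices to verify the assumption of Lemma 3.3 for almost every $g$ in an arbitrary compact set $G_0\subset G$.

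For $A,A'\subset S$, the set of $g\in G_0$ with $A\cap gA'\neq\emptyset$ has Haar measure at most $C(\operatorname{diam}A+\operatorname{diam}A')^2$. Take a maximal $s$-separated subset of $\partial\Omega$. Let $A_j$ and $I_j$ be the open discs of radii $s$ and $s/2$ about its points. The $A_j$ cover $\partial\Omega$. The $I_j$ are disjoint and lie in the $s$-neighbourhood $N_s$ of $\partial\Omega$.

As $H$ is quasiconformal, $H(I_j)$ contains a disc of radius comparable to $\operatorname{diam}H(A_j)$. Therefore
$$\sum_j\big(\operatorname{diam}A_j+\operatorname{diam}H(A_j)\big)^2\le C\big(\operatorname{Area}N_s+\operatorname{Area}H(N_s)\big).$$
The right side tends to $0$ with $s$, because $\partial\Omega$ has area zero by Theorem 2.2 and quasiconformal maps preserve null sets [LV]. So for almost every $g$ the map $gH$ has no fixed point on $\partial\Omega$.

On a compact subset of $\Omega$, the maps $\pi$ and $f\pi$ into $\mathbb H^3$ are Lipschitz. Cover this subset by $O(s^{-2})$ discs $A$ of radius $s$. For each of them, the set of $g\in G_0$ with $\pi(A)\cap gf\pi(A)\ne\emptyset$ has measure $O(s^3)$. Let $s\to0$ and exhaust $\Omega$. It follows that for almost every $g$ we have $gf(x)\ne x$ on all of $\Sigma$. ∎

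*Proof of Theorem 1.1, assuming Lemma 4.1.* Let $x_1,x_2,x_3\in\Sigma$ have distinct positions in $\mathbb H^3$. Choose outer normal rays $c_i$ of $K$ at $x_i$ and $c_i'$ of $K'$ at $f(x_i)$, parametrized by arc length. For $t\in\mathbb R^3$ put
$$E_{ij}(t)=d\big(c_i(t_i^+),c_j(t_j^+)\big)-d\big(c_i'(t_i^-),c_j'(t_j^-)\big),$$
where $d$ is the distance in $\mathbb H^3$.

The rays $c_i$ have distinct ideal endpoints, and so do the rays $c_i'$. Hence
$$E_{ij}(t)=t_i+t_j+O(1)$$
uniformly in $t$. So $(E_{12},E_{23},E_{31})$ is a bounded continuous perturbation of an invertible linear map. By Brouwer's theorem it has a zero $t$.

For this $t$ the two triples of points are congruent, so there is $g\in G$ with
$$g\,c_i'(t_i^-)=c_i(t_i^+),\qquad i=1,2,3 .$$
Each $i$ with $t_i\ne0$ gives an outer fixed point of $g$ with foot $x_i$. We show that $t=0$ by excluding the other cases.

(i) *No $t_i$ vanishes.* Then $g$ has three outer fixed points, contrary to Lemma 4.2.

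(ii) *Exactly one vanishes, say $t_1$.* For small $\varepsilon>0$ choose $\tilde g$ close to $g$ with $\tilde gf(x_1)=c_1(\varepsilon)$. Then $\tilde g$ has an outer fixed point with foot $x_1$. The other two persist by Lemma 3.2, which is again impossible.

(iii) *Exactly two vanish, say $t_1$ and $t_2$.* By convexity the functions
$$\varepsilon\mapsto d(c_1(\varepsilon),x_2)\qquad\text{and}\qquad\varepsilon'\mapsto d(f(x_1),c_2'(\varepsilon'))$$
are strictly increasing. They have the same positive value at $0$, so they take equal values at some arbitrarily small $\varepsilon,\varepsilon'>0$. Hence there is $\tilde g$ close to $g$ with
$$\tilde gf(x_1)=c_1(\varepsilon),\qquad \tilde g\,c_2'(\varepsilon')=x_2 .$$
It has outer fixed points with feet $x_1$ and $x_2$, and by Lemma 3.2 a third one with foot near $x_3$. This contradicts Lemma 4.2.

Thus $t=0$, and in particular $d(f(x_1),f(x_2))=d(x_1,x_2)$. By continuity this holds for all pairs of points of $\Sigma$. So $f$ is induced by an isometry of $\mathbb H^3$.

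The position of $\Sigma$ determines $K$, unless $K$ is a half-space. In that case we compose with the reflection in $\Sigma$ if necessary. ∎

## 5. Some estimates for the nearest point projection

The aim of this section is to prove Lemma 4.1. We use the Poincaré model. Moving the two sets separately, we may assume that $0\in K$ and $0\in K'$.

Put $\delta(z)=1-|\pi(z)|$ for $z\in S$. This function is $2$-Lipschitz and vanishes exactly on $X$. We give $\Omega$ the conformal metric $|dz|/\delta(z)$, where $|dz|$ is the spherical line element.

Project the surface of a cube radially onto $S$ and take the maximal dyadic squares $Q$ with $\operatorname{diam}Q\le\min_Q\delta/10$. They tile $\Omega$. On each of them $\delta$ is comparable to $\operatorname{diam}Q$, so squares which touch have comparable sizes.

Join the center of each square to all corners of squares lying on its boundary. This gives a triangulation $T$ of $\Omega$ of bounded degree. The metric $|dz|/\delta$ is bi-Lipschitz equivalent to the *equilateral metric* of $T$, in which all triangles are equilateral with side $1$.

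For convex hulls, the next lemma is essentially contained in [BC].

**Lemma 5.1.** *The map $\pi:(\Omega,|dz|/\delta)\to\Sigma$ is $4$-Lipschitz. For each $R$, the preimages of balls of radius $R$ in $\Sigma$ have uniformly bounded diameter.*

*Proof.* The first claim follows from Lemma 2.1(2), since the hyperbolic line element is at most $2|dx|/(1-|x|)$.

Let $P$ be the preimage of the ball of radius $R$ about $v\in\Sigma$, and put $h=1-|v|$. On $P$ the function $\delta$ is comparable to $h$, with constants depending only on $R$. By Lemma 2.1(4), $P$ lies within Euclidean distance $C_Rh$ of $v$.

The squares meeting $P$ therefore have areas comparable to $h^2$ and lie in one disc of radius comparable to $h$. Their interiors are disjoint, so their number is bounded. As $P$ is connected by Lemma 2.1(3), its diameter is bounded. ∎

The following lemma is proved in Appendix A.

**Lemma 5.2.** *Let $M,M'\subset S$ be domains with triangulations $T,T'$ of bounded degree, equipped with their equilateral metrics. Let $\varphi:M\to M'$ be a homeomorphism such that $\varphi$ and $\varphi^{-1}$ map triangles to sets of uniformly bounded diameter. Then there is a bi-Lipschitz homeomorphism $M\to M'$ at bounded distance from $\varphi$.*

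*Proof of Lemma 4.1.* A proper surjection between surfaces whose fibres are points, arcs or closed discs is a uniform limit of homeomorphisms. This is the two-dimensional case of the approximation theorem for cell-like maps, due to Moore and Youngs; see [Si]. So there are homeomorphisms $p:\Omega\to\Sigma$ and $p':\Omega'\to\Sigma'$ at distance at most $1$ from $\pi$ and $\pi'$.

By Lemma 5.1, the map $\varphi=(p')^{-1}fp$ satisfies the assumption of Lemma 5.2. We obtain a homeomorphism $H:\Omega\to\Omega'$ which is bi-Lipschitz for $|dz|/\delta$ and $|dz|/\delta'$ and satisfies
$$\sup_{z\in\Omega}d\big(\pi'H(z),f\pi(z)\big)<\infty. \tag{2}$$
Both metrics are conformal, so $H$ is quasiconformal. By Theorem 2.2 it extends to a quasiconformal homeomorphism of $S$, and then $H(X)=X'$.

Let $x_n\in\Sigma$ converge to $z\in X$. Choose $z_n\in\Omega$ with $\pi(z_n)=x_n$. Lemma 2.1(4) gives $z_n\to z$, and hence $\pi'H(z_n)\to H(z)$. By (2), also $f(x_n)\to H(z)$. So the combined map $\widehat\Sigma\to\widehat\Sigma'$ is a continuous bijection between spheres, and therefore a homeomorphism. ∎

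## 6. Flexibility of convex hulls

We prove Theorem 1.3 by cutting two sets into small pieces along thin channels. Thin channels are a familiar device in constructions of non-removable sets, compare [Bi]. Here the two hyperbolic structures have to agree exactly after each cut.

**Definition 6.1.** A *disc union* is a domain $\Omega\ne S$ which is a finite union of open round discs with the following properties. Any two of the discs have disjoint closures or crossing boundary circles, and no three closures have a common point.

For a disc union, remove from $\mathbb H^3$ the open half-spaces over the discs. Each disc contributes one face to the remaining convex set, namely a plane with finitely many disjoint half-planes removed. Every face is the convex hull of its ideal points, so the set is the convex hull of $X=S\setminus\Omega$. The bending angle along an edge is the angle between the outer normals of the two circles.

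The surface is a complete hyperbolic surface $\Sigma=\mathbb H^2/\Gamma$. Its boundary at infinity is $\partial\Omega$, a finite disjoint union of circular polygons. Hence an isometry $f:\Sigma\to\Sigma'$ between two such surfaces induces a homeomorphism $\partial\Omega\to\partial\Omega'$. We call $a\in\partial\Omega$ *regular* if neither $a$ nor $f(a)$ is a corner. All but finitely many points are regular.

**Lemma 6.2.** *Let $\Omega,\Omega'$ be disc unions and let $f:\Sigma\to\Sigma'$ be an isometry. Let $\beta$ be a smooth crosscut of a component of $X$ with regular endpoints $a\neq b$. Let $N$ be a neighbourhood of $\beta$ and let $Z\subset\Sigma$ be compact. Then we can add discs to obtain disc unions $\Omega_1\supset\Omega$ and $\Omega_1'\supset\Omega'$ such that:*

1. *the new discs of $\Omega_1$ lie in $N$ and contain a path from $a$ to $b$;*
2. *all new bending angles on both surfaces exceed $60^\circ$;*
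3. *$Z\subset\Sigma_1$, $f(Z)\subset\Sigma_1'$, and some isometry $\Sigma_1\to\Sigma_1'$ agrees with $f$ on $Z$.*

*Proof.* Choose disjoint closed half-planes $U_a,U_b\subset\Sigma\setminus Z$ whose ideal arcs are neighbourhoods of $a$ and $b$. We take them so small that they and their images under $f$ lie in single faces. Fix lifts of $U_a$ and $U_b$ to $\mathbb H^2$, and identify the half-planes with these lifts.

Modify $\beta$ near its ends so that it meets $\partial\Omega$ orthogonally along great circles. Place discs $D_1,\dots,D_m$ of the same small radius $r$ with centers on $\beta$. Choose consecutive centers at distances between $1.2r$ and $1.8r$, and let $D_1$ and $D_m$ touch $\partial\Omega$ at $a$ and $b$. For small $r$ only consecutive discs meet, and their angles exceed $60^\circ$.

Now slide $D_1$ and $D_m$ so that they touch $\partial\Omega$ at points $u\in I$ and $w\in J$. Here $I,J$ are short closed arcs about $a,b$. Then enlarge these two radii by $\varepsilon\in(0,\varepsilon_0]$. If $I$, $J$ and $\varepsilon_0$ are small, adding this chain to $\Omega$ gives a disc union, and the chain lies in $N$. The two additional angles are close to $180^\circ$.

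The new surface arises from $\Sigma$ by removing two half-planes $P_u\subset U_a$ and $P_w\subset U_b$ and gluing in the $m$ new faces. Together these faces are isometric to a region of $\mathbb H^2$ between two ultraparallel geodesics.

Develop this region into $P_w$. The gluing along its other side is then given by an isometry $\gamma=\gamma(u,w,\varepsilon)$ of $\mathbb H^2$ which maps the complement of $P_u$ into $P_w$. The new surface is complete and its holonomy group is generated by $\Gamma$ and $\gamma$. So it is $\mathbb H^2/\langle\Gamma,\gamma\rangle$, and the inclusion of $\Sigma\setminus(U_a\cup U_b)$ into it is induced by the identity of $\mathbb H^2$.

The element $\gamma$ is hyperbolic and depends continuously on $(u,w,\varepsilon)$. Its fixed points $\gamma^-,\gamma^+$ lie in the open ideal arcs of $P_u,P_w$. These arcs shrink to $u,w$ as $\varepsilon\to0$. Its translation length $\ell(\gamma)$ is at least the distance from $P_u$ to $P_w$, so it tends to infinity uniformly in $u,w$.

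Decrease $\varepsilon_0$ so that $\gamma^-$ lies on opposite sides of $a$ for the two endpoints $u$ of $I$, and likewise for $\gamma^+$, $b$ and $J$. Let $L$ exceed all values of $\ell(\gamma)$ at $\varepsilon=\varepsilon_0$. Choose $\varepsilon_1$ so small that $\ell(\gamma)>L$ at $\varepsilon=\varepsilon_1$. The Poincaré–Miranda theorem on $I\times J\times[\varepsilon_1,\varepsilon_0]$ gives parameters with
$$\gamma^-=a,\qquad\gamma^+=b,\qquad\ell(\gamma)=L. \tag{3}$$
In particular $a\in D_1$ and $b\in D_m$, which proves (1).

Now identify $\Sigma'$ with $\mathbb H^2/\Gamma$ by means of $f$. Repeat the construction along any smooth crosscut of $X'$ from $f(a)$ to $f(b)$. Every sufficiently large $L$ can be used on both sides, and (3) determines $\gamma$. So both new surfaces are the same quotient $\mathbb H^2/\langle\Gamma,\gamma\rangle$. The resulting isometry agrees with $f$ outside $U_a\cup U_b$. ∎

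*Proof of Theorem 1.3.* Let $\Omega_0$ be a union of two discs with bending angle $30^\circ$, and let $\Omega_0'$ be a single disc. Both surfaces are isometric to $\mathbb H^2$. Choose an isometry $f_0$ between them and a point $x_0$ on the bending line.

We apply Lemma 6.2 infinitely often, sometimes with the roles of the two sides exchanged. At the $n$th step, $Z$ is the closed ball of radius $n$ about $x_0$, respectively $f_0(x_0)$, in the current surface. This gives increasing disc unions $\Omega_n,\Omega_n'$ and isometries $f_n$.

To choose the crosscuts, fix a countable basis of $S$ consisting of discs so small that no two of their closures cover $\Omega_0$ or $\Omega_0'$. We go through all pairs $A,B$ of these discs with disjoint closures.

Given $A$ and $B$, take a smooth Jordan curve $c$ which separates their closures, meets the current domain and is transverse to its boundary. Then $c$ meets the complement of the domain in finitely many disjoint crosscuts. Apply the lemma to these in turn, after a small change of $c$ which makes the endpoints regular. Each time let $N$ be simply connected and disjoint from $A$, $B$ and the other crosscuts.

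Afterwards the domain contains a closed curve homotopic to $c$ in $S\setminus(A\cup B)$. So no complementary component meets both $A$ and $B$. We do the same on the primed side and pass to the next pair.

It follows that $X=S\setminus\bigcup\Omega_n$ and $X'=S\setminus\bigcup\Omega_n'$ are totally disconnected. Their convex hulls $K,K'$ are the intersections of the hulls at the finite stages.

The open ball of radius $n$ about $x_0$ does not change after the $n$th step. It therefore lies in $\Sigma=\partial K$, where it is open by invariance of domain. A path in $\Sigma$ of length less than $n$ starting at $x_0$ cannot leave it. As $\Sigma$ is connected, these balls exhaust $\Sigma$. The same holds for $\Sigma'$, so the maps $f_n$ stabilize to an isometry $\Sigma\to\Sigma'$.

Finally, $\Sigma$ is bent by $30^\circ$ at $x_0$, while all bending angles of $\Sigma'$ exceed $60^\circ$. Thus $K$ and $K'$ are not congruent. ∎

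## Appendix A. Proof of Lemma 5.2

We redraw the 1-skeleton $T^1$ in $M'$ so that it crosses each edge of $T'$ a bounded number of times. The move used for this is due to Schaefer and Štefankovič [SŠ]. Throughout, "bounded" means bounded independently of the edge or triangle considered.

After a small perturbation, $\varphi$ is piecewise linear and the graph $\Lambda=\varphi(T^1)$ is in general position with respect to $T'$. By assumption there is $m$ such that each edge of either graph meets at most $m$ edges of the other.

**Step 1: Reducing the number of crossings.** Suppose that an edge $e'$ of $T'$ carries at least $2^m$ crossings. Walk along $e'$ and record the parity of the number of crossings so far with each edge of $\Lambda$. Some parity vector occurs twice. So there is a subarc of $e'$ with $k>0$ crossings which every edge of $\Lambda$ crosses an even number of times.

Let $W$ be a thin closed disc about this subarc, containing no vertex and meeting no other edge of $T'$. Choose a topological coordinate $z$ on $S$ in which $W$ is the unit disc, $e'\cap W$ is the real diameter, and $\Lambda\cap W$ consists of $k$ vertical chords.

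Let an edge $e$ of $\Lambda$ meet $\partial W$ successively at $p_1,\dots,p_{4n}$. Its subarc from $p_{4i-2}$ to $p_{4i-1}$ lies outside $W$. The map $z\mapsto1/z$ exchanges the two ends of each chord. So it takes this subarc to an arc in $W$ from $p_{4i-3}$ to $p_{4i}$. Replace the part of $e$ between $p_{4i-3}$ and $p_{4i}$ by that arc. Do this for all $i$ and all $e$. The new arcs are disjoint, so the graph remains embedded.

The new graph meets $\partial W$ in only $k$ points. Hence one of the two half circles joining $-1$ to $1$ contains at most $k/2$ of them. Reroute $e'$ along this half circle. Then apply to the whole picture a homeomorphism supported close to $W$ which takes the rerouted edge back to $e'$.

This move lowers the number of crossings on $e'$ and raises it on no other edge of $T'$. It fixes the vertices and creates no new pair of crossing edges.

We treat the edges of $T'$ one after another, until each has fewer than $2^m$ crossings. Each edge of $\Lambda$ is changed only finitely often, and it stays in the triangles of $T'$ which it met originally. In the limit we obtain a proper embedding $j:T^1\to M'$ at bounded distance from $\varphi$.

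**Step 2: Filling in the triangles.** Let $\sigma$ be a closed triangle of $T$. The set $M\setminus\sigma$ is connected, and $\partial\tau\setminus\sigma$ is connected for every other triangle $\tau$. So $T^1\setminus\partial\sigma$ is connected. Hence one of the two components of $S\setminus j(\partial\sigma)$ is disjoint from $j(T^1)$. Call it $\Delta_\sigma$.

Each point of $M'$ is joined to a vertex of $j(T^1)$ by a path of bounded length. If the point lies in $\Delta_\sigma$, this path meets $j(\partial\sigma)$. So $\Delta_\sigma\cap M'$ has bounded diameter and is relatively compact in $M'$. It is then non-empty, open and closed in $\Delta_\sigma$, which shows that $\Delta_\sigma\subset M'$.

The discs $\Delta_\sigma$ are distinct components of $M'\setminus j(T^1)$. By the Schoenflies theorem we can extend $j$ over each triangle $\sigma$ with image $\overline{\Delta_\sigma}$. The extension $j:M\to M'$ is continuous, injective and at bounded distance from $\varphi$. So it is open and proper, and therefore a homeomorphism.

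**Step 3: A common subdivision.** Superimpose $j(T)$ and $T'$. By Step 1, each triangle of either triangulation contains a bounded number of vertices and edges of the resulting graph. Triangulating its faces, we obtain a common topological subdivision $T''$ in which each triangle of $j(T)$ and of $T'$ has a bounded number of pieces.

Only finitely many combinatorial types of subdivided triangles occur. For each type, fix a piecewise linear homeomorphism from its equilateral realization onto one equilateral triangle, with constant speed on each of the three sides.

These maps fit together to bi-Lipschitz homeomorphisms from the equilateral realization of $T''$ onto $M$ and onto $M'$. The inverse of the first followed by the second is a bi-Lipschitz homeomorphism $M\to M'$. It is at bounded distance from $j$, and hence from $\varphi$. ∎
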